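\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restateUB}{Theorem~\ref{thm:ub}}
\newtheorem*{restateLB}{Theorem~\ref{thm:lb}}
\newcommand{\OUT}{\mathrm{OUT}}

\title{Streaming Maximal Matching with Bounded Deletions,\\ Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \textsf{Maximal Matching} problem in $n$-vertex graph streams that contain any number of edge insertions and at most $K$ edge deletions. Khanna, Konrad, and Dark [ICALP 2025] proved that its randomized single-pass space complexity is $\tilde{\Theta}(n\sqrt{K})$. Their algorithm keeps a hierarchy of $\sqrt{K}$ matchings and repairs one of them along alternating paths that climb a second, random hierarchy of vertices.

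\smallskip

We give a short and self-contained proof of their result that uses neither hierarchy. We run \textsc{Greedy} once, but accept each eligible edge only with probability $1/\sqrt{K}$. Eligible edges are stored, and every other edge is sketched at the endpoint that was matched first. After the stream, a second run of \textsc{Greedy} visits these vertices in the same order and produces a maximal matching. The analysis rests on one deterministic counting lemma, and the algorithm uses $O(n(\sqrt{K}+\log n)\log^3 n)$ bits. We also shorten the proof of the $\Omega(n\sqrt{K})$ lower bound.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once, from left to right, and must answer from the small summary that it has kept along the way.

\smallskip
\noindent\textbf{Graph Streams.}
The cost of a graph problem in this model can depend heavily on whether edges are only inserted \cite{fkmsz04} or may also be deleted \cite{agm12}. \textsf{Maximal Matching}, the problem of finding a matching to which no further edge can be added, is an extreme case. Without deletions, it is solved in $O(n\log n)$ bits by \textsc{Greedy}, which accepts every edge whose two endpoints are still unmatched. With arbitrarily many deletions, Dark and Konrad \cite{dk20} showed that it requires $\Omega(n^2)$ bits.

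\smallskip
\noindent\textbf{Bounded-deletion Graph Streams.}
One can move gradually from the first setting to the second by promising that at most $K$ deletions occur. Cormode et al.\ \cite{cjmm17} used a promise of this kind to estimate the matching size of sparse graphs. Very recently, the optimal dependence on $K$ was determined for spanning forests \cite{ccmw26,chhlt26}.

\smallskip
\noindent\textbf{The Maximal Matching Problem.}
For \textsf{Maximal Matching}, Khanna, Konrad, and Dark \cite{kkd25} showed that randomized algorithms need $\tilde{\Theta}(n\sqrt{K})$ bits. Their main result is the upper bound, and we know of no proof of it other than theirs.

That proof has two parts. The first computes $\sqrt{K}$ greedy matchings, each on the edges rejected by the previous ones, so that one of them loses at most $\sqrt{K}$ edges. The second repairs this matching. It draws $\Theta(\log n/\log\log n)$ random vertex sets of decreasing sizes and gives the vertices of smaller sets more $\ell_0$-samplers. A vertex that has lost its mate, and whose samplers neither find a free neighbor nor reveal all its edges, takes over the mate of a vertex from the next set. The repair then continues from that vertex. Each repair uses its own batch of samplers at every level.

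\subsection{Our Results}
We prove the upper bound of \cite{kkd25} with a single matching and the same number of samplers at every vertex.

\begin{theorem}\label{thm:ub}
For every constant $c\ge 1$, there is a randomized single-pass algorithm that uses $O(n(\sqrt{K}+\log n)\log^3 n)$ bits and, on every graph stream with at most $K$ deletions, outputs a maximal matching with probability at least $1-n^{-c}$.
\end{theorem}

The proof invokes no earlier result, and even the sampler is built from scratch in a few lines. Nothing is lost in the logarithmic factors either: the parameters chosen in \cite{kkd25} give $O(n\sqrt{K}\log^7 n/\log\log n)$ bits.

To obtain the whole $\tilde{\Theta}(n\sqrt{K})$ characterization, we also prove the lower bound. Here the hard instance is that of \cite{dk20,kkd25}, and our contribution is only a shorter analysis.

\begin{theorem}\label{thm:lb}
Let $1\le K\le n^2$. A randomized single-pass algorithm that, on every graph stream with at most $K$ deletions, outputs a maximal matching with probability at least $2/3$ must use $\Omega(n\sqrt{K})$ bits.
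\end{theorem}

The further results of \cite{kkd25}, on deterministic and on approximation algorithms, are not our subject.

\subsection{Techniques}\label{sec:techniques}
\subparagraph{The Algorithm.}
Our first step is to make \textsc{Greedy} hesitate. An edge whose endpoints are both unmatched is always stored, but it is accepted only with probability $1/\sqrt{K}$. At most $n/2$ edges are ever accepted, so in expectation we store $O(n\sqrt{K})$ edges, and at most $\sqrt{K}$ accepted edges are later deleted. This replaces the hierarchy of matchings.

Our second step is to sketch every other edge \emph{only at the endpoint that was matched first}. After the stream, we go through the accepted pairs in their original order. A vertex that cannot have its original mate takes a free neighbor from its sketch, and by construction this neighbor does not belong to an earlier pair. A deleted pair may thus take two vertices ahead of their turn. When the turn of such a vertex comes, however, only its abandoned mate looks for a new partner, so one vertex taken ahead of its turn is traded for at most one other. Consequently, only about $\sqrt{K}$ of the neighbors in a sketch are unavailable at the moment when the sketch is opened, and $\tilde{O}(\sqrt{K})$ samples find a free one if there is any.

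This replaces the hierarchy of vertices. The chains of displaced vertices may be long, but they only move forward, so each sketch is opened once. We need not distinguish low from high degrees, and we never have to recover an entire neighborhood.

\subparagraph{The Lower Bound.}
As in \cite{kkd25}, Alice inserts disjoint random bipartite graphs on $\Theta(\sqrt{K})$ vertices each. As in \cite{dk20}, Bob deletes the off-diagonal entries of a large submatrix, and random permutations hide which diagonal entry he is after. These works then use the size of the output. We use its maximality, which reveals almost all diagonal entries, zeros as well as ones. No XOR mask, random padding, or concentration bound is needed, and one application of the chain rule takes the place of the direct sum argument.

\subparagraph{Origins of the Ideas.}
The plan of pairing a greedy structure that suffers about $\sqrt{K}$ losses with samplers that make up for them is due to \cite{kkd25}. Protecting a solution against oblivious deletions by choosing its elements at random from many candidates is familiar from dynamic matching \cite{bgs11} and from deletion-robust submodular maximization \cite{kzk18,dflnz22}. Independent coins for the elements of a stream are used, for another purpose, in \cite{fkk18}. Baswana, Gupta, and Sen \cite{bgs11} let edges be owned by an endpoint, and Chitnis et al.\ \cite{cchm15} keep sketches at matched vertices and use matching times to tell which sketches hold an edge. Lemma~\ref{lem:key} is a counting form of the classical fact that removing a vertex changes a greedy matching only along one alternating path (see \cite{kvv90,bm08}, and \cite[Lemma~4.2]{dy26} for a general statement). What we add is the observation that, if each edge is sketched at its earlier endpoint alone, this stability makes plain uniform sampling sufficient.

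\subsection{Outline}
Section~\ref{sec:prelim} fixes the model and states the property of samplers that we need. Section~\ref{sec:alg} proves Theorem~\ref{thm:ub}, Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, and Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}\label{sec:prelim}
\subparagraph{Notation.}
The vertex set is $V=[n]=\{1,\dots,n\}$, with $n\ge 2$. We write $uv$ for the pair $\{u,v\}$, and $\log$ is the binary logarithm. To \emph{offer} an edge to a matching $M$ means to add it to $M$ if both of its endpoints are unmatched, and to do nothing otherwise.

\subparagraph{Bounded-deletion Graph Streams.}
We use the model of \cite{kkd25}. The graph is initially empty, and each update inserts an absent edge or deletes a present one. A deleted edge may be inserted again. There are at most $K$ deletions, the algorithm knows $n$ and $K$, and the stream is fixed before the algorithm draws its random bits. The output has to be a maximal matching of the final graph.

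\subparagraph{Samplers.}
The following weak form of $\ell_0$-sampling \cite{fis05,jst11} suffices for us. Its standard proof is included in Appendix~\ref{app:sampler}.

\begin{lemma}\label{lem:sampler}
There is a randomized $O(\log^2 n)$-bit data structure, called a \emph{sampler}, with the following property. Given a fixed sequence of insertions of absent elements and deletions of present elements that produces a set $N\subseteq[n]$, it reports a subset of $N$. For every nonempty $U\subseteq N$, the report contains an element of $U$ with probability at least $|U|/(8|N|)$.
\end{lemma}

\subparagraph{Information-theoretic Arguments.}
The lower bound uses basic properties of the Shannon entropy $H$ \cite{ct06}. Among them is Fano's inequality: if a function of $Y$ equals the random bit $X$ except with probability at most $\epsilon\le 1/2$, then $H(X\mid Y)\le H_2(\epsilon)$, where $H_2$ is the binary entropy function.

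\section{An $\tilde{O}(n\sqrt{K})$ Space Algorithm for \textsf{Maximal Matching}}\label{sec:alg}

\subsection{Description of the Algorithm}
As $K$ is only an upper bound, we may round it up to a power of $4$. We set
\[
\delta=n^{-(c+2)},\qquad t=\lceil 6\sqrt{K}+\log(1/\delta)\rceil,\qquad s=\lceil 16\,t\ln(1/\delta)\rceil .
\]

Algorithm~\ref{alg:main} stores a set $F$ of edges and a list $L$ of distinct vertices, which grows by two vertices at a time and never shrinks. Once an endpoint of $uv$ is in $L$, the endpoint that entered $L$ first is called the \emph{owner} of $uv$. Every vertex $u$ also has a set $N_u\subseteq V$. This set is not stored. Its updates are passed to $s$ samplers that belong to $u$. All samplers and all coins are independent.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\REQUIRE A graph stream with at most $K$ deletions; $F$, $L$, and all sets $N_u$ start out empty
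\STATE \textbf{Stream processing:}
\FOR{each update of an edge $uv$}
  \IF{it is an insertion and neither $u$ nor $v$ is in $L$}
    \STATE Add $uv$ to $F$
    \STATE Toss a coin with heads probability $1/\sqrt{K}$; on heads, append $u$ and then $v$ to $L$
  \ELSIF{it is a deletion and $uv\in F$}
    \STATE Remove $uv$ from $F$
  \ELSE
    \STATE Name the endpoints so that $u$ is the owner; insert $v$ into, or delete $v$ from, $N_u$
  \ENDIF
\ENDFOR \vspace{0.2cm}
\STATE \textbf{Post-processing:} Write $L=(a_1,b_1,\dots,a_\ell,b_\ell)$ and let $M\gets\varnothing$
\FOR{rounds $i=1,\dots,\ell$}
  \STATE If $a_ib_i\in F$, offer $a_ib_i$ to $M$
  \STATE For $u=a_i$ and then $u=b_i$: open $u$'s samplers and offer $uv$ to $M$ for each reported $v$
\ENDFOR
\STATE Offer every edge of $F$ to $M$ \label{line:final}
\RETURN $M$
\end{algorithmic}
\caption{\textsf{Maximal Matching} with at most $K$ deletions}\label{alg:main}
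\end{algorithm}

\subsection{Analysis}
An owner never changes once it is defined. A deletion therefore always removes the record that the corresponding insertion made, and we have the following invariant:
\begin{quote}
$(\ast)$ Every edge of the current graph is recorded exactly once, either in $F$ or as an element $v\in N_u$, where $u$ is its owner and $v$ its other endpoint. Nothing else is recorded.
\end{quote}
In particular, $M$ is always a matching of the final graph.

Call the pair $a_ib_i$ \emph{broken} if it is not in $F$ at the end of the stream, and let $d$ be the number of broken pairs. We first show that $F$ and $d$ are small.

\begin{lemma}\label{lem:coins}
With probability at least $1-n\delta$, we have $d<t$ and, at all times, $|F|\le ns$.
\end{lemma}
\begin{proof}
Imagine that a coin is tossed in advance for every insertion. The insertions that are later undone by a deletion form a fixed set of size at most $K$, and each broken pair stems from a different member of this set whose coin shows heads. Hence
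\[
\Pr[d\ge t]\le\binom{K}{t}K^{-t/2}\le\Big(\frac{e\sqrt{K}}{t}\Big)^{t}\le 2^{-t}\le\delta .
\]
Next, the algorithm uses one coin for each edge that it adds to $F$. Cut the sequence of used coins into phases after every heads. There are at most $n/2$ phases, since every toss requires two vertices outside $L$ and every heads moves two vertices into $L$. A given phase has more than $s$ tosses with probability at most $(1-1/\sqrt{K})^s\le e^{-s/\sqrt{K}}\le\delta$. The total failure probability is thus at most $(1+n/2)\delta\le n\delta$.
\end{proof}

The next lemma is the heart of the proof. It holds for every outcome of the coins and the samplers.

\begin{lemma}\label{lem:key}
When the samplers of a vertex $u$ are opened, at most $2d+1$ vertices of $N_u$ are matched in $M$.
\end{lemma}
\begin{proof}
Let $X_i$ be the set of vertices outside $\{a_1,b_1,\dots,a_i,b_i\}$ that are matched at the end of round $i$, with $X_0=\varnothing$. Every edge offered in round $i$ contains $a_i$ or $b_i$, so every vertex of $X_i\setminus X_{i-1}$ is a newly found mate of $a_i$ or $b_i$. There are three possibilities at the start of round $i$:
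\begin{itemize}
\item One of $a_i,b_i$ is already matched. It belongs to $X_{i-1}\setminus X_i$, and only the other one can find a new mate. So $|X_i|\le|X_{i-1}|$.
\item Both are unmatched and $a_ib_i$ is not broken. They are matched to each other, so $X_i=X_{i-1}$.
\item Both are unmatched and $a_ib_i$ is broken. Then $|X_i|\le|X_{i-1}|+2$.
\end{itemize}
Thus $|X_i|\le 2d$ for all $i$. Now let $u\in\{a_i,b_i\}$. By $(\ast)$, the set $N_u$ contains neither $u$ nor a vertex that precedes $u$ in $L$. Throughout round $i$, its matched vertices therefore lie in $X_i\cup\{b_i\}$.
\end{proof}

The upper bound now follows.

\begin{restateUB}
For every constant $c\ge 1$, there is a randomized single-pass algorithm that uses $O(n(\sqrt{K}+\log n)\log^3 n)$ bits and, on every graph stream with at most $K$ deletions, outputs a maximal matching with probability at least $1-n^{-c}$.
\end{restateUB}
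\begin{proof}
We run Algorithm~\ref{alg:main} and give up if $|F|$ ever exceeds $ns$.

\smallskip
\noindent\textbf{Space Complexity.}
The $ns$ samplers take $O(ns\log^2 n)$ bits, which dominates the space for $F$, $L$, and $M$. As $s=O((\sqrt{K}+\log n)\log n)$, this is the claimed bound.

\smallskip
\noindent\textbf{Correctness.}
Fix an outcome of the coins for which the conclusion of Lemma~\ref{lem:coins} holds. No sampler is consulted during the stream, so this fixes $F$, $L$, and all updates to the sets $N_u$. Call a vertex $u\in L$ \emph{unlucky} if, when its samplers are opened, $N_u$ contains an unmatched vertex but no unmatched vertex is reported.

To bound the probability that $u$ is unlucky, fix also the randomness of the samplers of all other vertices. This determines the set $U$ of vertices of $N_u$ that are unmatched when $u$'s samplers are opened, while these samplers are still independent and random. If $U$ is empty, then $u$ is not unlucky. Otherwise, Lemma~\ref{lem:key} gives $|N_u\setminus U|\le 2d+1\le 2t-1$, and so $|U|/|N_u|\ge 1/(2t)$. By Lemma~\ref{lem:sampler}, all $s$ samplers miss $U$ with probability at most
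\[
\Big(1-\frac{1}{16t}\Big)^{s}\le\delta .
\]
Hence, with overall probability at least $1-2n\delta\ge 1-n^{-c}$, we do not give up and no vertex is unlucky.

In this event, every edge of the final graph has a matched endpoint, which means that $M$ is maximal. Indeed, by $(\ast)$, the edge is either in $F$ or recorded as $v\in N_u$. In the first case, it is offered in Line~\ref{line:final}. In the second case, suppose that $u$ and $v$ are both unmatched at the end. Since $M$ only grows, they were both unmatched when $u$'s samplers were opened. As $u$ is not unlucky, an unmatched vertex was reported, and the first offer of an edge from $u$ to such a vertex matched $u$, a contradiction.
\end{proof}

\section{Space Lower Bound for \textsf{Maximal Matching}}\label{sec:lb}
We first recall the usual argument behind the hardness of \textsf{Augmented-Index}, and then apply it to the memory of a matching algorithm.

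\subsection{Guessing Bits from a Message}
For a string $x$, let $x_{<\tau}$ denote the bits before position $\tau$.

\begin{lemma}\label{lem:guess}
Let $x$ be uniform in $\{0,1\}^p$, let $R$ be independent of $x$, and let $Z\in\{0,1\}^S$ be a function of $(x,R)$. Suppose that, for each $\tau$ in a set $T\subseteq[p]$, some function of $(Z,R,x_{<\tau})$ equals $x_\tau$ except with probability at most $\epsilon\le 1/2$. Then $S\ge(1-H_2(\epsilon))\,|T|$.
\end{lemma}
\begin{proof}
By the chain rule and Fano's inequality,
\[
p-S\le H(x\mid R)-H(Z)\le H(x\mid Z,R)=\sum_{\tau=1}^{p}H(x_\tau\mid Z,R,x_{<\tau})\le p-|T|+H_2(\epsilon)\,|T| . \qedhere
\]
\end{proof}

\subsection{From Guessing Bits to \textsf{Maximal Matching}}

\begin{restateLB}
Let $1\le K\le n^2$. A randomized single-pass algorithm that, on every graph stream with at most $K$ deletions, outputs a maximal matching with probability at least $2/3$ must use $\Omega(n\sqrt{K})$ bits.
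\end{restateLB}
\begin{proof}
Let $\mathcal{A}$ be such an algorithm with $S$ bits of memory, and put
\[
k=\lfloor\sqrt{K}/22\rfloor,\qquad r=9k+1,\qquad m=10k+1,\qquad q=\lfloor n/(2m)\rfloor .
\]
We have $2m\le\max\{2,22k\}\le n$, and hence $q\ge n/(4m)\ge n/(40(k+1))$. Fix disjoint sets $A_1,B_1,\dots,A_q,B_q\subseteq V$ of size $m$, and fix an order on all pairs of vertices. The public randomness $R$ consists of the random bits of $\mathcal{A}$ and of independent uniform bijections $\sigma_g:[m]\to A_g$ and $\pi_g:[m]\to B_g$, for $g\in[q]$.

\smallskip
\noindent\textbf{Alice.}
Alice holds uniform random bits $x_{g,i,j}$, indexed by $[q]\times[m]\times[m]$ in lexicographic order. Her graph $G$ consists of the edges $\sigma_g(i)\pi_g(j)$ with $x_{g,i,j}=1$. She feeds them to $\mathcal{A}$ in the fixed order of vertex pairs and sends the memory state $Z$ to Bob.

\smallskip
\noindent\textbf{Bob.}
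Let $T=[q]\times\{r,\dots,m\}^2$ and fix $\tau=(g,i,j)\in T$. Bob knows $Z$, $R$, and $x_{<\tau}$. Define
\[
e_h=\sigma_g(i-h)\,\pi_g(j-h)\quad(0\le h<r),\qquad P=\{e_0,\dots,e_{r-1}\},
\]
and let $W$ be the set of the $2r$ endpoints of these pairs. Every possible edge inside $W$ other than $e_0$ corresponds to a position before $\tau$, so Bob knows whether it is present. He resumes $\mathcal{A}$ from $Z$ and deletes, in the fixed order, all edges inside $W$ that are not in $P$. These are at most $r(r-1)\le 90k^2\le K$ deletions. He guesses $x_\tau=1$ if the output $\OUT$ contains $e_0$, and $x_\tau=0$ otherwise.

\smallskip
\noindent\textbf{Analysis.}
Call a pair of $P$ \emph{misreported} if it belongs to exactly one of $G$ and $\OUT$. Bob errs precisely when $e_0$ is misreported.

Suppose that $\OUT$ is a maximal matching of the final graph. A misreported pair is then an edge of the final graph that is not in $\OUT$, so one of its endpoints is matched by another edge. The only edges left inside $W$ are disjoint pairs from $P$, so this other edge leads to one of the $2(m-r)=2k$ vertices of $(A_g\cup B_g)\setminus W$. Each of these vertices has at most one mate. Hence at most $2k$ pairs are misreported.

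The distribution of $G$ is the same for every choice of the bijections, so $G$ is independent of them. Also, $(e_0,\dots,e_{r-1})$ is a uniform sequence of $r$ disjoint pairs from $A_g\times B_g$, and the stream depends only on $G$ and on the unordered set $P$. Conditioning on $G$, $P$, and the random bits of $\mathcal{A}$ therefore fixes $\OUT$ but leaves $e_0$ uniform in $P$. It follows that Bob is right with probability at least
\[
\frac23\Big(1-\frac{2k}{r}\Big)\ge\frac23\cdot\frac79=\frac{14}{27}.
\]
Finally, $|T|=q(k+1)^2\ge n(k+1)/40\ge n\sqrt{K}/880$, and Lemma~\ref{lem:guess} with $\epsilon=13/27$ gives $S=\Omega(n\sqrt{K})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have seen that the $\tilde{O}(n\sqrt{K})$ bound of \cite{kkd25} is attained by two runs of \textsc{Greedy}: a hesitant one during the stream, which orders the vertices, and one afterwards, which follows this order. Theorems~\ref{thm:ub} and~\ref{thm:lb} differ by a factor of $O(\log^3 n)$ when $K\ge\log^2 n$. For spanning forests, the exact logarithmic factors are now known \cite{ccmw26,chhlt26}, and it would be interesting to determine them for \textsf{Maximal Matching} as well.

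\begin{thebibliography}{99}

\bibitem{agm12}
Kook Jin Ahn, Sudipto Guha, and Andrew McGregor.
\newblock Analyzing graph structure via linear measurements.
\newblock In {\em SODA}, pages 459--467, 2012.

\bibitem{bgs11}
Surender Baswana, Manoj Gupta, and Sandeep Sen.
\newblock Fully dynamic maximal matching in $O(\log n)$ update time.
\newblock In {\em FOCS}, 2011.

\bibitem{bm08}
Benjamin Birnbaum and Claire Mathieu.
\newblock On-line bipartite matching made simple.
\newblock {\em SIGACT News}, 39(1):80--87, 2008.

\bibitem{ccmw26}
Zemin Chao, Jianhe Cen, Hengzhao Ma, and Hongzhi Wang.
\newblock Space-optimal algorithms for spanning forests in dynamic streams at every confidence level: With and without deletion constraints.
\newblock arXiv:2611.04365, 2026.

\bibitem{chhlt26}
Tsun-Ming Cheung, Yu Hsiang, Shang-En Huang, Peng-Ting Lin, and Meng-Tsung Tsai.
\newblock Space-optimal spanning tree algorithms in bounded-deletion streams.
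\newblock arXiv:2611.41602, 2026.

\bibitem{cchm15}
Rajesh Chitnis, Graham Cormode, MohammadTaghi Hajiaghayi, and Morteza Monemizadeh.
\newblock Parameterized streaming: Maximal matching and vertex cover.
\newblock In {\em SODA}, 2015. See also arXiv:1405.0093.

\bibitem{cjmm17}
Graham Cormode, Hossein Jowhari, Morteza Monemizadeh, and S.~Muthukrishnan.
\newblock The sparse awakens: Streaming algorithms for matching size estimation in sparse graphs.
\newblock In {\em ESA}, pages 29:1--29:15, 2017.

\bibitem{ct06}
Thomas M. Cover and Joy A. Thomas.
\newblock {\em Elements of Information Theory}.
\newblock Wiley, second edition, 2006.

\bibitem{dk20}
Jacques Dark and Christian Konrad.
\newblock Optimal lower bounds for matching and vertex cover in dynamic graph streams.
\newblock In {\em CCC}, pages 30:1--30:14, 2020.

\bibitem{dy26}
Mahsa Derakhshan and Tao Yu.
\newblock A unified framework for analysis of randomized greedy matching algorithms.
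\newblock arXiv:2604.00331, 2026.

\bibitem{dflnz22}
Paul D\"utting, Federico Fusco, Silvio Lattanzi, Ashkan Norouzi-Fard, and Morteza Zadimoghaddam.
\newblock Deletion robust submodular maximization over matroids.
\newblock In {\em ICML}, 2022. arXiv:2201.13128.

\bibitem{fkmsz04}
Joan Feigenbaum, Sampath Kannan, Andrew McGregor, Siddharth Suri, and Jian Zhang.
\newblock On graph problems in a semi-streaming model.
\newblock In {\em ICALP}, pages 531--543, 2004.

\bibitem{fkk18}
Moran Feldman, Amin Karbasi, and Ehsan Kazemi.
\newblock Do less, get more: Streaming submodular maximization with subsampling.
\newblock In {\em NeurIPS}, 2018.

\bibitem{fis05}
Gereon Frahling, Piotr Indyk, and Christian Sohler.
\newblock Sampling in dynamic data streams and applications.
\newblock In {\em SoCG}, 2005.

\bibitem{jst11}
Hossein Jowhari, Mert Sa\u{g}lam, and G\'abor Tardos.
\newblock Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems.
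\newblock In {\em PODS}, pages 49--58, 2011.

\bibitem{kvv90}
Richard M. Karp, Umesh V. Vazirani, and Vijay V. Vazirani.
\newblock An optimal algorithm for on-line bipartite matching.
\newblock In {\em STOC}, 1990.

\bibitem{kzk18}
Ehsan Kazemi, Morteza Zadimoghaddam, and Amin Karbasi.
\newblock Scalable deletion-robust submodular maximization: Data summarization with privacy and fairness constraints.
\newblock In {\em ICML}, 2018.

\bibitem{kkd25}
Sanjeev Khanna, Christian Konrad, and Jacques Dark.
\newblock Streaming maximal matching with bounded deletions.
\newblock In {\em ICALP}, volume 334 of {\em LIPIcs}, article 106, 2025. Full version: arXiv:2502.15330.

\end{thebibliography}

\appendix

\section{The Sampler}\label{app:sampler}
\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Let $w=\lceil\log n\rceil+1$ and regard $[n]$ as a subset of the field with $2^w$ elements. Choose field elements $\alpha,\beta$ uniformly and independently, and let $h(v)=\alpha v+\beta$. The values $h(v)$ are pairwise independent, uniform $w$-bit strings. For $j\in[w]$, let \emph{bucket $j$} consist of those $v\in N$ for which $h(v)$ begins with $j$ zeros. We maintain the size of each bucket and the sum of its elements as integers, which takes $O(\log^2 n)$ bits in total. At the end, we report the sum of every bucket of size one. Each reported value is an element of $N$.

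Let $\varnothing\ne U\subseteq N$, and put $j=\lceil\log|N|\rceil+1$ and $\rho=2^{-j}$, so that $1/(4|N|)<\rho\le 1/(2|N|)$. By pairwise independence and a union bound, a given $v\in U$ is the only element of bucket $j$ with probability at least $\rho-|N|\rho^2\ge\rho/2\ge 1/(8|N|)$. These events are disjoint for different $v$, and summing over $v\in U$ proves the lemma.
\end{proof}

\end{document}
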